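\documentclass[a4paper,11pt]{article}
\title{Equilateral Sets of Full Density in Banach Spaces of the form $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that, for every infinite compact space $K$, the unit sphere of the complex space $C(K)$ contains a 2-equilateral set whose cardinality is the weight of $K$. The same holds for functions with values in any normed space of real dimension at least two. For real scalars it fails in ZFC, already for a separable first countable $K$. However, the Open Coloring Axiom alone, or productivity of the countable chain condition alone, gives an uncountable 2-equilateral set in the sphere of every nonseparable real $C(K)$.
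\end{abstract}

\section*{Introduction}

Given $r>0$, a set in a normed space is \emph{$r$-equilateral} if its distinct points are at distance exactly $r$, and \emph{$r$-separated} if they are at distance at least $r$. It is \emph{equilateral} if it is $r$-equilateral for some $r$. For an infinite compact space $K$, the density of $C(K)$ is the weight $w(K)$. So the most that the unit sphere of $C(K)$ can contain is a 2-equilateral set of cardinality $w(K)$.

Mercourakis and Vassiliadis \cite[Theorem 2]{MV} found an uncountable 2-equilateral set in the sphere of the real space $C(K)$ under each of five conditions on $K$, for instance when $K$ is not hereditarily Lindel\"of or not hereditarily separable. They asked whether nonmetrizability is enough. Koszmider \cite{K1} showed that it is under Martin's Axiom (MA) with $\neg$CH, and that consistently it is not. In \cite{K2} he derived the counterexample from an axiom weaker than CH. Kania and Kochanek \cite{KK} proved that a nonseparable $C(K)$ always has uncountably many unit vectors at distances greater than 1. C\'uth, Kurka and Vejnar \cite{CKV} obtained $w(K)$ such vectors when $w(K)\le\cc$. They also obtained 2-equilateral sets of cardinality $w(K)$ for several classes of compacta, including those of the form $L\times\{0,1\}$. All these results are for real scalars.

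The paper has two sections. The first contains the main result (Theorem 1): if $E$ is a normed space of real dimension at least two, then for \emph{every} infinite compact $K$ the sphere of $C(K,E)$ contains a 2-equilateral set of cardinality $w(K)$. Thus for complex scalars the theorem of \cite{MV} holds in ZFC, with no condition on $K$ and with the largest possible cardinality. Turning to real scalars, we show that any infinite equilateral set yields a 2-equilateral set of the same size in the sphere (Theorem 2). We then replace MA in Koszmider's theorem by either form of the Open Coloring Axiom, or by productivity of the countable chain condition (Theorem 3).

The second section shows that the hypothesis on $E$ is necessary. In ZFC there is a separable first countable compactum $K$, of weight at most $\cc$, such that the real space $C(K)$ has no equilateral set of cardinality $w(K)$ (Theorem 4). So in the theorem of \cite{CKV} for $w(K)\le\cc$, ``greater than 1'' cannot be improved to ``at least $1+\varepsilon$''. There is an example of weight $\omega_1$ if some set of $\omega_1$ reals is not null, and under GCH there is one of every successor weight (Theorem 5). Finally, the complex case of Theorem 1 does not extend to noncommutative C$^*$-algebras (Theorem 6).

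Compact spaces are Hausdorff. We write $C(K,E)$ for the space of continuous maps from $K$ to $E$ with the supremum norm, and from now on $C(K)$ means $C(K,\mathbb R)$. The unit sphere of $E$ is $S_E$, and $\cc=2^\omega$. An integer $d$ is identified with $\{0,\dots,d-1\}$. Results of \cite{MV} and \cite{CKV} are numbered as in the arXiv versions.

\section*{Linked families and large equilateral sets in Banach spaces of the form $C(K,E)$}

In this section we combine the linked families of \cite{MV} with an alternative concerning the fibres of continuous maps on $K$.

\begin{defn}
Let $\mathbb P(K)$ be the set of pairs $(A,B)$ of disjoint closed subsets of $K$ with $A\cup B\ne\emptyset$. A subset of $\mathbb P(K)$ is a \emph{linked family} if any two distinct members $(A,B)$, $(A',B')$ satisfy $A\cap B'\neq\emptyset$ or $A'\cap B\ne\emptyset$.
\end{defn}

Order $\mathbb P(K)$ by reverse inclusion in both coordinates. The linked families are then exactly its antichains, that is, its sets of pairwise incompatible elements. Every infinite $K$ has an infinite linked family: take the pairs $(\{x_n\},K\setminus U_n)$, where the $U_n$ are disjoint open sets and $x_n\in U_n$. We use two known results.

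\medskip
\noindent\textbf{Fact 1} \cite[Theorem 1]{MV}. For a compact space $K$ and an infinite cardinal $\kappa$, the following are equivalent: $K$ has a linked family of size $\kappa$; the sphere of $C(K)$ contains a 2-equilateral set of size $\kappa$; for some $\varepsilon>0$ the unit ball of $C(K)$ contains a $(1+\varepsilon)$-separated set of size $\kappa$.

\medskip
\noindent\textbf{Fact 2} (Erd\H os and Tarski \cite{ET}; see \cite[Theorem 7.15]{J}). If $\kappa$ is singular and a partial order has antichains of all cardinalities less than $\kappa$, then it has one of cardinality $\kappa$.

\medskip
The following lemma extends the totally disconnected case of \cite[Theorem 2]{MV}.

\begin{lemm}
Let $\pi:K\to L$ be a continuous map between compact spaces, with $w(K)>w(L)+\omega$. Then either some fibre of $\pi$ contains a connected set with more than one point, or $K$ has a linked family of size $w(K)$.
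\end{lemm}

\begin{proof}
Put $\kappa=w(K)$ and $\mu=w(L)+\omega$, and assume that all fibres are totally disconnected. Let $\mathcal B$ be a base of $L$ of size at most $\mu$. For $V\in\mathcal B$ put $K_V=\pi^{-1}(\overline V)$, and let $\mathcal C_V$ be the family of relatively clopen subsets of $K_V$. For each $V$ and each $W\in\mathcal C_V$, choose a function in $C(K)$ equal to 0 on $W$ and to 1 on $K_V\setminus W$.

These functions separate any two points $x\ne y$ of a fibre $\pi^{-1}(z)$. Indeed, the fibre is zero-dimensional, so it is covered by disjoint open subsets $U_0\ni x$ and $U_1\ni y$ of $K$. The closed set $\pi(K\setminus(U_0\cup U_1))$ misses $z$. Hence $K_V\subseteq U_0\cup U_1$ for some $V\in\mathcal B$ containing $z$, and we take $W=K_V\cap U_0$.

Points in different fibres are separated by a further $\mu$ functions. A family separating the points of $K$ has at least $\kappa$ members, so $\sum_{V\in\mathcal B}|\mathcal C_V|\ge\kappa$. If $K_V\neq\emptyset$, the family $\{(W,K_V\setminus W):W\in\mathcal C_V\}$ is linked. For regular $\kappa$, one of these families has size at least $\kappa$. For singular $\kappa$, the supremum of their sizes is at least $\kappa$, and Fact 2 applies.
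\end{proof}

\begin{theo}
Let $K$ be an infinite compact space and $E$ a normed space of real dimension at least two. Then $C(K,E)$ contains a 2-equilateral set of cardinality $w(K)$ consisting of maps into $S_E$. These maps can be chosen to agree at a prescribed point $z\in K$.
\end{theo}

\begin{proof}
Take $e_1,e_2\in E$ linearly independent over $\mathbb R$, and put
\[
\gamma(t)=\frac{\cos(3\pi t)e_1+\sin(3\pi t)e_2}{\|\cos(3\pi t)e_1+\sin(3\pi t)e_2\|},\qquad 0\le t\le1 .
\]
The range $\Gamma\subseteq S_E$ of $\gamma$ satisfies $\Gamma=-\Gamma$, and $\gamma(1)=-\gamma(0)$. Let $G$ be the set of continuous $g:K\to[0,1]$ with $g(z)=0$, and put $\kappa=w(K)$.

Suppose first that $K$ has a linked family $\{(A_\alpha,B_\alpha):\alpha<\kappa\}$. After passing to a subfamily of size $\kappa$, and reversing all the pairs if necessary, we have $z\notin B_\alpha$ for all $\alpha$. Choose $g_\alpha\in G$ equal to 0 on $A_\alpha$ and to 1 on $B_\alpha$. Since $\|\gamma(1)-\gamma(0)\|=2$, the maps $\gamma\circ g_\alpha$ are as required.

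Suppose now that $K$ has no such family; in particular $\kappa>\omega$. Let $S$ be a maximal 2-equilateral subset of $\{\gamma\circ g:g\in G\}$, and write each $u\in S$ as $\gamma\circ g_u$. Assume that $|S|<\kappa$. Lemma 1, applied to the map $(g_u)_{u\in S}:K\to[0,1]^S$, gives a connected set $C$ with more than one point on which every $u\in S$ is constant.

Pick distinct $x,y\in C$ with $x\ne z$, and $g\in G$ with $g(x)=1$ and $g(y)=0$. Then $g(C)=[0,1]$, so $\gamma\circ g$ maps $C$ onto $\Gamma$. For each $u\in S$, therefore, $\gamma\circ g$ equals $-u$ at some point of $C$, and $\|\gamma\circ g-u\|=2$. This contradicts the maximality of $S$.
\end{proof}

\begin{cor}
For every infinite compact $K$, the space $C(K,\mathbb C)$ contains $w(K)$ unimodular functions at mutual distance 2. Every infinite-dimensional commutative C$^*$-algebra contains an equilateral set whose cardinality is its density.
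\end{cor}

\begin{proof}
Take $E=\mathbb C$. An algebra as in the second assertion has the form $\{f\in C(K,\mathbb C):f(z)=0\}$, with $z$ isolated in the unital case, and its density is $w(K)$. Subtract from the functions in Theorem 1 their common value at $z$.
\end{proof}

\noindent\textbf{Remark 1.} The case $E=\ell_\infty^2$ of Theorem 1 gives the result of \cite[Theorem 11]{CKV} on $K\times\{0,1\}$. The device of extending a family that is too small to separate points comes from \cite{KK} and \cite{CKV}. The new ingredients are the use of a whole connected set in a fibre, and Lemma 1 when there is none.

\medskip
We now turn to real scalars. Fact 1 concerns sets in the unit ball with distances greater than 1. The next theorem removes this restriction. For $\kappa=\omega_1$, the equivalence of (1) with the conditions of Fact 1 is stated in the abstract of \cite{K1}.

\begin{theo}
Let $K$ be a compact space and $\kappa$ an infinite cardinal. The following are equivalent:
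\begin{enumerate}
\item $C(K)$ contains an equilateral set of size $\kappa$.
\item $C(K)$ contains a 1-separated set of size $\kappa$ and diameter less than 2.
\item The sphere of $C(K)$ contains a 2-equilateral set of size $\kappa$.
\end{enumerate}
\end{theo}

\begin{proof}
Only $(2)\Rightarrow(3)$ needs proof. Let $S$ be as in (2), with diameter $d<2$. Then $K$ is infinite, which settles the case $\kappa=\omega$. By Facts 1 and 2 we may assume that $\kappa$ is regular and uncountable. Suppose that (3) fails.

Every family of open subsets of $K$ then has a subfamily of size less than $\kappa$ with the same union. Otherwise we could choose open sets $U_\alpha$ and points $x_\alpha\in U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$ for $\alpha<\kappa$, and the pairs $(\{x_\alpha\},K\setminus U_\alpha)$ would be linked. Apply this, for each rational $q$, to the sets $\{f>q\}$, $f\in S$, and to the sets $\{f<q\}$, $f\in S$. We obtain $S_0\subseteq S$ with $|S_0|<\kappa$ that has the same pointwise supremum and infimum as $S$.

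Fix $\varepsilon>0$ with $r=d/2+\varepsilon<1$. Given $f\in S$, the open sets $\{h>f-\varepsilon\}$, $h\in S_0$, cover $K$, and so do the sets $\{h<f+\varepsilon\}$. By compactness there is a finite $F\subseteq S_0$ with
\[
\min F-\varepsilon<f<\max F+\varepsilon\quad\text{on }K.
\]
Since $\max F-\min F\le d$, the function $f$ is within $r$ of $g_F=\frac12(\max F+\min F)\in C(K)$. One set $F$ serves for $\kappa$ functions $f$. The corresponding functions $(f-g_F)/r$ form a $(1/r)$-separated subset of the unit ball, contrary to Fact 1.
\end{proof}

We recall the two Open Coloring Axioms. Here $X$ is a separable metric space, and the set $[X]^2$ of its two-element subsets has the natural topology.

(i) The axiom of Abraham, Rubin and Shelah \cite{ARS}: if $|X|=\omega_1$ and $[X]^2$ is covered by finitely many open sets, then $X$ is a countable union of sets $Z$, each with $[Z]^2$ inside one member of the cover.

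(ii) The axiom of Todorcevic \cite{T2}: if $O\subseteq[X]^2$ is open, then either $[Z]^2\subseteq O$ for some uncountable $Z$, or $X$ is a countable union of sets $Z$ with $[Z]^2\cap O=\emptyset$.

Each of them implies the following statement, as one sees by considering the complements of $R_0$ and $R_1$.
\begin{quote}
(R) If $X$ is an uncountable separable metric space and $R_0,R_1,\dots$ are pairwise disjoint closed subsets of $[X]^2$, then $[Z]^2\cap R_n=\emptyset$ for some $n$ and some uncountable $Z\subseteq X$.
\end{quote}

\begin{theo}
Assume either {\rm(R)}, or that the product of any two ccc partial orders is ccc. Then for every nonmetrizable compact $K$, the sphere of $C(K)$ contains an uncountable 2-equilateral set.
\end{theo}

\begin{proof}
Let $K$ be a counterexample, so that $\mathbb P(K)$ is ccc by Fact 1. We choose recursively continuous $g_\beta:K\to[0,1]$ and connected sets $C_\beta\subseteq K$, for $\beta<\omega_1$, such that $g_\beta(C_\beta)=[0,1]$ and each $g_\alpha$ with $\alpha<\beta$ is constant on $C_\beta$. The set $C_\beta$ comes from Lemma 1 applied to $(g_\alpha)_{\alpha<\beta}$, and $g_\beta$ from Urysohn's lemma.

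Fix disjoint nondegenerate intervals $[s_n,t_n]\subseteq(0,1)$, $n<\omega$, and put
\[
p^n_\alpha=(\{g_\alpha\le s_n\},\{g_\alpha\ge t_n\})\in\mathbb P(K).
\]
Call $\{\alpha,\beta\}$ \emph{$n$-crossing} if at some point one of $g_\alpha,g_\beta$ is less than $s_n$ and the other is greater than $t_n$. In that case $p^n_\alpha$ and $p^n_\beta$ are incompatible. If $\alpha<\beta$ and the value of $g_\alpha$ on $C_\beta$ lies outside $[s_n,t_n]$, then $\{\alpha,\beta\}$ is $n$-crossing. So each pair is $n$-crossing for all but at most one $n$.

In particular $\{(p^0_\alpha,p^1_\alpha):\alpha<\omega_1\}$ is an uncountable antichain in $\mathbb P(K)\times\mathbb P(K)$, and the second assumption fails.

By \cite[Theorem 2]{MV}, $K$ has a countable dense subset $D$. Identify $\alpha$ with $g_\alpha|D\in[0,1]^D$, which makes $\omega_1$ a separable metric space. Let $R_n$ be the set of pairs that are not $n$-crossing. These sets are pairwise disjoint. They are closed, because crossing is always witnessed at a point of $D$. If $[Z]^2\cap R_n=\emptyset$, then the $p^n_\alpha$, $\alpha\in Z$, are pairwise incompatible, so $Z$ is countable. Hence (R) fails as well.
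\end{proof}

\noindent\textbf{Remark 2.} MA with $\neg$CH makes the ccc productive, so Theorem 3 contains \cite[Theorem 5.1]{K1}. It also applies in models where MA fails, since Todorcevic's axiom does not imply MA (see \cite{F}).

\section*{Banach spaces of the form $C(K)$ without large equilateral sets}

We now construct real spaces $C(K)$ for which the conclusion of Theorem 1 fails. The compacta are obtained by replacing points with arcs. This idea, and the midpoint argument in Proposition 1, are due to Koszmider \cite{K1}; a version over the Cantor set appears in \cite{CKV}. The main task is to find suitable points in ZFC.

Let $\lambda$ be an infinite cardinal and $Y=\prod_{i<\lambda}d_i$, where the $d_i\ge2$ are integers. Let $T=\{y|i:y\in Y,\ i<\lambda\}$ be the set of \emph{nodes}, and let $|s|$ denote the length of $s$. Write $x\wedge y$ for the longest common initial segment of $x$ and $y$, so that $x\wedge x=x$. For $x\ne x'$ and $y$ in $Y$,
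\begin{equation}\label{ultra}
\text{either } x\wedge y=x'\wedge y,\ \text{ or the shorter of the two equals } x\wedge x'.
\end{equation}
Put $Q=\mathbb Q\cap[0,1]$. A \emph{labelling} is a map $\ell:T\to Q$.

\begin{defn}
Let $X\subseteq Y$ have regular cardinality $\kappa>|T|$. A set $A\subseteq X^n$, $n\geq1$, is \emph{admissible} if $|A|=\kappa$, each coordinate map $a\mapsto a_k$ is injective on $A$, and there are distinct nodes $s_1,\dots,s_n$ of equal length (the \emph{roots}) such that $a_k$ extends $s_k$ for all $a\in A$ and $k\le n$.

We call $X$ \emph{mixing} for $\ell$ if, for every $n$, every admissible $A\subseteq X^n$ and all $q_1,\dots,q_n\in Q$, there are distinct $a,b\in A$ with $\ell(a_k\wedge b_k)=q_k$ for all $k\le n$.
\end{defn}

\begin{prop}
If there is a mixing set $X$ of size $\kappa$, then there is a compact space $K$ of weight $\kappa$ such that $C(K)$ has no equilateral set of size $\kappa$. If moreover $\lambda=\omega$ and every $q\in Q$ labels infinitely many initial segments of each $x\in X$, then $K$ is separable and first countable.
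\end{prop}

\begin{proof}
Put $\Omega=(X\times[0,1])\cup(Y\times\{0\})$. For $s\in T$ and $x\in X$ define on $\Omega$
\[
e_s(y,t)=\begin{cases}1,& y\text{ extends }s,\\0,&\text{otherwise,}\end{cases}
\qquad
f_x(y,t)=\begin{cases}\ell(x\wedge y),&y\ne x,\\ t,&y=x.\end{cases}
\]
These $\kappa$ functions identify $\Omega$ with a subset of a cube. Let $K$ be its closure, and extend the functions to $K$ as coordinates. For $x\ne x'$ the function $f_{x'}$ is constant on $\{x\}\times[0,1]$, so $\|f_x-f_{x'}\|\ge\frac12$. Hence $w(K)=\kappa$.

By Theorem 2 it suffices to show that no family $(g_\alpha)_{\alpha<\kappa}$ of unit vectors has all mutual distances 2. By the Stone--Weierstrass theorem, each $g_\alpha$ is within $0.1$ of a function
\[
p_\alpha=P(f_{a^\alpha_1},\dots,f_{a^\alpha_n}),
\]
where the $a^\alpha_k\in X$ are distinct and $P$ is a polynomial, with rational coefficients, in $n$ variables and finitely many $e_s$. Choose $m<\lambda$, at least as large as the lengths of these $s$, such that the nodes $s_k=a_k^\alpha|m$ are distinct.

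There are only $|T|$ possibilities for $(P,m,s_1,\dots,s_n)$. Passing to $\kappa$ of the indices, we may assume that these data do not depend on $\alpha$, and that each map $\alpha\mapsto a^\alpha_k$ is constant or injective. In the latter case call $k$ \emph{moving}.

If $y$ does not extend $s_k$, then $a_k^\alpha\wedge y=s_k\wedge y$. Consequently, if $y$ extends none of the $s_k$, then $p_\alpha(y,t)$ does not depend on $\alpha$. If $y$ extends $s_k$, then
\[
p_\alpha(y,t)=\varphi_k\big(f_{a^\alpha_k}(y,t)\big),
\]
where $\varphi_k$ is a polynomial in one variable that does not depend on $\alpha$, $y$ or $t$. Taking $y=a^\alpha_k$ shows that $\varphi_k([0,1])$ is an interval contained in $[-1.1,1.1]$. Choose $q_k\in Q$ with $\varphi_k(q_k)$ within $0.1$ of its midpoint. Then $|\varphi_k(t)-\varphi_k(q_k)|\le1.2$ on $[0,1]$.

As $X$ is mixing, there are $\alpha\ne\beta$ with $\ell(a^\alpha_k\wedge a^\beta_k)=q_k$ for every moving $k$. By \eqref{ultra}, at each point of $\Omega$ either $f_{a_k^\alpha}$ and $f_{a_k^\beta}$ agree or one of them equals $q_k$. Thus $\|p_\alpha-p_\beta\|\le1.2$, and $\|g_\alpha-g_\beta\|\le1.4<2$.

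Now assume the additional hypotheses. The coordinates $e_s$ of a point of $K$ determine some $y\in Y$, and they force $f_x=\ell(x\wedge y)$ at that point for all $x\in X\setminus\{y\}$. Hence $K=\Omega$. Each point is determined by countably many of its coordinates, so it is a $G_\delta$, and $K$ is first countable.

Let $D$ be a countable dense subset of the Cantor space $Y$. The closure of $D\times\{0\}$ in $K$ projects onto $Y$, so it contains $(y,0)$ for $y\notin X$. For $x\in X$ and $q\in Q$, choose $y_j\in D\setminus\{x\}$ with $y_j\to x$ and $\ell(x\wedge y_j)=q$. Then $(y_j,0)\to(x,q)$. So $D\times\{0\}$ is dense in $K$.
\end{proof}

To find a mixing set we use covering numbers similar to those of Goldstern and Shelah \cite{GS}. We do not need to know their values. We only use the fact that one of them is the least.

Put $\tau(0)=2$ and $\tau(n+1)=\tau(n)^{\tau(n)}$. Let $L\subseteq\omega$ be infinite. A \emph{partial slalom of width $(w_i)$} on $L$ is a function $S$ with infinite domain contained in $L$, such that $S(i)\subseteq\omega$ and $|S(i)|\le w_i$. It \emph{captures} $y\in\omega^L$ if $y(i)\in S(i)$ for all but finitely many $i\in\dom S$.

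A \emph{system} is a sequence $\mathcal I=([u_i,v_i])_{i\in L}$ of pairwise disjoint intervals of $\omega$ with $u_i<v_i$ and $v_i-u_i\to\infty$. Let $\rho(\mathcal I)$ be the least number of partial slaloms of width $(\tau(u_i))$ needed to capture all points of $\prod_{i\in L}\tau(v_i)$. One partial slalom captures only a meagre set, so $\omega_1\le\rho(\mathcal I)\le\cc$. Put
\[
\mu=\min\{\rho(\mathcal I):\mathcal I\text{ is a system}\},
\]
and call $\mathcal I$ \emph{minimal} if $\rho(\mathcal I)=\mu$. Deleting finitely many intervals does not change $\rho$, and shrinking the intervals cannot increase it. So any system obtained in these ways from a minimal one is minimal.

Take a minimal system $(J_j)$. In each $J_j$ choose disjoint subintervals $J_{j,p}$, $p<k_j$, each with at least $k_j+4$ points, where $k_j\geq 0$ is as large as possible. Then $k_j\to\infty$. List all the $J_{j,p}$ in increasing order as $[u_i,v_i]$, $i<\omega$. For fixed $p$, let $L_p$ be the set of positions of the intervals $J_{j,p}$ in this list. The sets $L_p$ partition $\omega$, and each $([u_i,v_i])_{i\in L_p}$ is a minimal system. Put
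\[
w_i=\tau(u_i),\qquad d_i=\tau(v_i-1),\qquad N_i=d_0\cdots d_{i-1}.
\]
For $i\ge1$ and $t=\tau(v_{i-1})$ we have $N_i\le d_{i-1}^{\,i}\le t$ and $w_i\ge t^t$. Also $d_i\ge w_i^2$ and $w_i\ge2^i$. Therefore
\begin{equation}\label{growth}
\text{for each }n,\quad nN_i^{\,n}\le w_i\ \text{ for all large }i;\qquad\text{and}\quad \sum_i w_i/d_i<\infty .
\end{equation}

In the next three lemmas $Y=\prod_{i<\omega}d_i$, with the following labelling. Enumerate as $(m_p,c_p)$, $p<\omega$, all pairs consisting of an integer $m\ge0$ and a map from the nodes of length $m$ to $Q$. Put $\ell(s)=c_p(s|m_p)$ if $|s|\in L_p$ and $|s|\ge m_p$, and $\ell(s)=0$ otherwise. The pairs with $m_p=0$ show that every $q\in Q$ labels infinitely many initial segments of each $y\in Y$.

\begin{defn}
A \emph{slalom} on $L_p$ is a sequence of sets $S(i)\subseteq d_i$, $i\in L_p$, with $|S(i)|\le w_i$. A sequence $(y_\alpha)_{\alpha<\kappa}$ in $\prod_{i\in L_p}d_i$ is \emph{escaping} if for every slalom $S$ there is $\xi<\kappa$ such that, for every finite $F\subseteq[\xi,\kappa)$, the set
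\[
W(S,F)=\{i\in\dom S: y_\alpha(i)\notin S(i)\text{ for all }\alpha\in F\}
\]
is infinite.
\end{defn}

\begin{lemm}
Let $\kappa$ be an infinite regular cardinal. If every $L_p$ carries an escaping sequence $(y^p_\alpha)_{\alpha<\kappa}$, then $\kappa>\omega$ and $Y$ contains a mixing set of size $\kappa$.
\end{lemm}

\begin{proof}
The slalom $S(i)=\{y^0_\alpha(i):\alpha<w_i\}$ on $L_0$ shows that $\kappa\ne\omega$. Define $x_\alpha\in Y$ by $x_\alpha|L_p=y^p_\alpha$. Slaloms consisting of singletons show that each point equals $x_\alpha$ for only boundedly many $\alpha$. Cofinal subsequences of escaping sequences are escaping, so we may assume that the $x_\alpha$ are distinct. Put $X=\{x_\alpha:\alpha<\kappa\}$.

Let $A\subseteq X^n$ be admissible, with roots $s_1,\dots,s_n$ of length $m$, and let $q_1,\dots,q_n\in Q$. Choose $p$ with $m_p=m$ and $c_p(s_k)=q_k$ for all $k$. For $i\in L_p$ there are at most $N_i^{\,n}$ tuples $a|i=(a_1|i,\dots,a_n|i)$ with $a\in A$. Let $A_i\subseteq A$ consist of one representative for each of them. By \eqref{growth}, there is a slalom $S$ on $L_p$ with
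\[
S(i)=\{b_k(i):b\in A_i,\ k\le n\}\quad\text{for all large }i .
\]
Take $\xi$ for $S$ as in Definition 3. Since the coordinate maps are injective on $A$, some $a\in A$ has all its coordinates in $\{x_\alpha:\alpha\ge\xi\}$. So there is an $i\ge m$ in $L_p$ for which the displayed formula holds and $a_k(i)\notin S(i)$ for all $k$. Let $b\in A_i$ satisfy $b|i=a|i$. For each $k$ we have $a_k\wedge b_k=a_k|i$, and the label of this node is $c_p(s_k)=q_k$.
\end{proof}

\begin{lemm}
Every $L_p$ carries an escaping sequence of length $\cf\mu$.
\end{lemm}

\begin{proof}
Since $d_i^{\,w_i}\le\tau(v_i)$, the elements of $\tau(v_i)$ can be used to code all $w_i$-tuples from $d_i$. The system $([u_i,v_i])_{i\in L_p}$ is minimal, so $\mu$ partial slaloms of width $(w_i)$ capture all sequences of codes. Replace each set of codes by the set of all entries of the coded tuples. This gives a family $\mathcal R$ of at most $\mu$ partial slaloms of width $(w_i^2)$ such that:

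(a) for every slalom $S$ there is $R\in\mathcal R$ with $S(i)\subseteq R(i)$ for all but finitely many $i\in\dom R$.

On the other hand $w_i^2\le\tau(u_i+1)$, and the system $([u_i+1,v_i-1])_{i\in L_p}$ has $\rho\ge\mu$. Hence:

(b) fewer than $\mu$ partial slaloms of width $(w_i^2)$ cannot capture all of $\prod_{i\in L_p}d_i$.

Put $\kappa=\cf\mu$, and write $\mathcal R$ as an increasing union of sets $\mathcal R_\alpha$, $\alpha<\kappa$, each of size less than $\mu$. Suppose that $y_\beta$ has been chosen for $\beta<\alpha$. Consider the restrictions of $R$ to $W(R,F)$, where $R\in\mathcal R_\alpha$, $F\subseteq\alpha$ is finite, and $W(R,F)$ is infinite. There are fewer than $\mu$ of them. By (b), choose $y_\alpha$ captured by none. Then $W(R,F\cup\{\alpha\})$ is infinite for all these $R$ and $F$.

If $R\in\mathcal R_\xi$ and $F\subseteq[\xi,\kappa)$ is finite, adding the elements of $F$ in increasing order shows that $W(R,F)$ is infinite. By (a), the sequence is escaping.
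\end{proof}

\begin{theo}
In ZFC, there is a separable first countable compact space $K$, with $\omega_1\le w(K)\le\cc$, such that $C(K)$ has no equilateral set of cardinality $w(K)$. For no $\varepsilon>0$ does its unit ball contain a $(1+\varepsilon)$-separated set of that cardinality.
\end{theo}

\begin{proof}
Combine Lemmas 2 and 3 with Proposition 1 and Fact 1. The weight is $\cf\mu$.
\end{proof}

Theorems 1 and 4 together give the following characterization.

\begin{cor}
For a nonzero real normed space $E$, the following are equivalent:
\begin{enumerate}
\item $\dim E\ge2$.
\item For every infinite compact $K$, the sphere of $C(K,E)$ contains a 2-equilateral set of size $w(K)$.
\item For every infinite separable first countable compact $K$, the space $C(K,E)$ contains an equilateral set of size $w(K)$.
\end{enumerate}
\end{cor}

Under additional hypotheses the weight can be prescribed. Lemma 4 adapts an idea from Guzm\'an's work on Sierpi\'nski's onto mapping principle \cite{G}. Lemma 5 follows the usual diagonal construction of entangled sets \cite{T1}.

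\begin{lemm}
If some set of $\omega_1$ reals is not null or not meagre, then every $L_p$ carries an escaping sequence of length $\omega_1$.
\end{lemm}

\begin{proof}
Partition $L_p$ into sets $H_m$ of size $2^m$, $m<\omega$, and identify $H_m$ with the $m$-th level of the binary tree. Distinct branches give almost disjoint sets $D_\xi\subseteq L_p$, $\xi<\omega_1$, each meeting every $H_m$.

For a slalom $S$, let $G_S$ be the set of $h\in\prod_{i\in L_p}d_i$ such that, for infinitely many $m$, we have $h(i)\notin S(i)$ for all $i\in H_m$. This is a dense $G_\delta$ set. By \eqref{growth} and the Borel--Cantelli lemma, it has measure one for the product of the uniform measures. The least sizes of nonnull and of nonmeagre sets in this product are the same as in $\mathbb R$. So some set $\{h_\xi:\xi<\omega_1\}$ meets every $G_S$.

Countably many almost disjoint sets can be made disjoint by removing finitely many points from each. Hence for $\alpha<\omega_1$ we can choose $y_\alpha$ that agrees with $h_\xi$ on a cofinite subset of $D_\xi$, for every $\xi\le\alpha$. If $h_\xi\in G_S$, then $h_\xi(i)\notin S(i)$ for infinitely many $i\in D_\xi$. For finite $F\subseteq[\xi,\omega_1)$, all but finitely many of these $i$ lie in $W(S,F)$.
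\end{proof}

\begin{lemm}
If $2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$, then $Y=\{0,1\}^\lambda$ contains a mixing set of size $\lambda^+$ for a suitable labelling.
\end{lemm}

\begin{proof}
Here $|T|=\lambda$. Partition $\lambda$ into sets $M_q$, $q\in Q$, of size $\lambda$, and put $\ell(s)=q$ when $|s|\in M_q$. Call $G\subseteq Y$ \emph{$q$-thin} if $\ell(y\wedge y')\ne q$ for all distinct $y,y'\in G$.

No $\lambda$ sets, each $q$-thin for some $q$, cover $Y$. To see this, assign distinct levels $i$ to the sets, with $i\in M_q$ for a $q$-thin set, and define $y$ digit by digit. At the level $i$ assigned to $G$, all members of $G$ extending $y|i$ have the same $i$-th digit, and we choose the other one.

Give $Y$ the topology whose basic open sets consist of all extensions of a node. List the closed subsets of the finite powers of $Y$ as $F_\xi$, $\xi<\lambda^+$. For $Z\subseteq Y$, the set
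\[
Z^{q}=\{y\in Z:\ell(y\wedge y')\ne q\text{ for all }y'\in Z\setminus\{y\}\}
\]
is $q$-thin, and so is every singleton. We can therefore choose distinct points $x_\alpha$, $\alpha<\lambda^+$, so that $x_\alpha\notin Z^q$ whenever $q\in Q$ and $Z=\{y:(z,y)\in F_\xi\}$, where $\xi<\alpha$ and $z$ is a finite, possibly empty, tuple of earlier points. Put $X=\{x_\alpha:\alpha<\lambda^+\}$.

We verify Definition 2 by induction on $n$. Let $A\subseteq X^n$ be admissible and $q_1,\dots,q_n\in Q$. Shrinking $A$ and permuting coordinates, we may assume that $a_n$ has the largest index in each $a=(a',a_n)\in A$. Let $\overline A=F_\xi$. For all but $\lambda$ many $a\in A$ the index of $a_n$ exceeds $\xi$. For these $a$ there is $y_a\ne a_n$ with $(a',y_a)\in\overline A$ and $\ell(a_n\wedge y_a)=q_n$.

On some subset of size $\lambda^+$, both the node $s=a_n\wedge y_a$ and the digit $a_n(|s|)$ are constant. By the inductive hypothesis this subset contains distinct $a,b$ with $\ell(a_k\wedge b_k)=q_k$ for $k<n$; if $n=1$, take any distinct $a,b$. Since $a_n\wedge y_b=s$, the tuples $a$ and $(b',y_b)$ satisfy all $n$ required equalities. These persist on a neighbourhood of $(b',y_b)$, and that neighbourhood meets $A$.
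\end{proof}

\begin{theo}
{\rm(a)} If some set of $\omega_1$ reals is not null or not meagre, then there is a separable first countable compact $K$ of weight $\omega_1$ such that $C(K)$ has no uncountable equilateral set.

{\rm(b)} Assume GCH, and let $\kappa$ be an infinite cardinal. Every space $C(K)$ with $w(K)=\kappa$ contains an equilateral set of size $\kappa$ if and only if $\kappa$ is not a successor cardinal.
\end{theo}

\begin{proof}
Part (a) follows from Lemmas 4 and 2 and Proposition 1. In (b), the successor case follows from Lemma 5 and Proposition 1. Otherwise $\kappa$ is a strong limit cardinal, and for such weights the sphere of $C(K)$ contains a 2-equilateral set of size $w(K)$ by \cite[Corollary 10]{CKV}.
\end{proof}

\noindent\textbf{Remarks 3.} (1) Part (b) answers Question 3 of \cite{CKV} for all successor cardinals. The point of part (a) is the hypothesis on measure. In view of the construction from a weakening of CH in \cite{K2}, we claim no priority for its category half.

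(2) Under MA we have $\mu=\cc$ and $\cc$ is regular, so the space in Theorem 4 has weight $\cc$.

\medskip
We finish by showing that commutativity is needed in Corollary 1.

\begin{theo}
In ZFC, there is a unital C$^*$-algebra of uncountable density $\kappa\le\cc$ with no equilateral set of size $\kappa$. Under the hypothesis of Theorem 5(a), one can take $\kappa=\omega_1$.
\end{theo}

\begin{proof}
Let $X\subseteq Y=\prod_{i<\omega}d_i$ be a mixing set of size $\kappa$ given by Lemmas 2--4. Let $H$ be the complex Hilbert space with orthonormal basis $(\delta_F)$ indexed by the finite subsets of $\omega+1$. For $y\in Y$ and $j\le\omega$ put
\[
U^y_j\delta_F=(-1)^{|\{i\in F\,:\,i<j,\ \ell(y|i)=1\}|}\,\delta_{F\triangle\{j\}} .
\]
These are self-adjoint unitaries. For $i<j$, the operators $U^y_i$ and $U^y_j$ anticommute if $\ell(y|i)=1$ and commute otherwise. The monomials $U^y_{j_1}\cdots U^y_{j_r}$, $j_1<\dots<j_r$, are linearly independent, as one sees by applying them to $\delta_\emptyset$.

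For $s\in T$, let $e_s(y)$ be the identity operator if $y$ extends $s$, and 0 otherwise. For $x\in X$ put $f_x(y)=U^y_{|x\wedge y|}$. Let $\mathcal A$ be the C$^*$-subalgebra of $\ell_\infty(Y,B(H))$ that these elements generate. The $f_x$ are $\sqrt2$-separated, so $\mathcal A$ has density $\kappa$.

Suppose that $(g_\alpha)_{\alpha<\kappa}$ is 1-equilateral in $\mathcal A$. Approximate $g_\alpha$ within $0.01$ by a noncommutative polynomial $p_\alpha$ in the generators, with coefficients in $\mathbb Q+i\mathbb Q$. Thin out as in Proposition 1, and keep the notation $m$, $s_k$, $a^\alpha_k$. If $y$ extends no $s_k$, then $p_\alpha(y)$ does not depend on $\alpha$. If $y$ extends $s_k$, the commutation relations give
\[
p_\alpha(y)=B_k^y+C_k^y\,U^y_{|a_k^\alpha\wedge y|},
\]
where $B_k^y$ and $C_k^y$ are polynomials in $U^y_0,\dots,U^y_{m-1}$ whose coefficients do not depend on $\alpha$ or $y$. These $m$ operators generate a finite-dimensional C$^*$-algebra $\mathcal D^y$. In its basis of monomials, the product and the involution depend only on $s_k$. So $r_k=\|C^y_k\|$ does not depend on $y$.

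For $\alpha\ne\beta$ and $y$ extending $s_k$, we thus have $p_\alpha(y)-p_\beta(y)=C^y_k(U^y_j-U^y_{j'})$ with $j,j'\ge m$. This vanishes if $j=j'$. The case $j\ne j'$ arises only for moving $k$, and for these it does arise, at $y=a^\alpha_k$. In that case $y|\min(j,j')=a^\alpha_k\wedge a^\beta_k$ by \eqref{ultra}.

If this node has label 1, then $(U^y_j-U^y_{j'})^2=2$, so the difference has norm $\sqrt2\,r_k$. If it has label 0, then $(U^y_j-U^y_{j'})^2=4\Pi$, where $\Pi=\frac12(1-U^y_jU^y_{j'})$ is a projection commuting with $\mathcal D^y$. The $*$-homomorphism $C\mapsto C\Pi$ is injective on $\mathcal D^y$ by linear independence of the monomials, hence isometric. So the difference has norm $2r_k$.

Let $r$ be the largest $r_k$ over the moving $k$, or 0 if none is moving. Apply the mixing property first with all labels 1 and then with all labels 0. Both $\sqrt2\,r$ and $2r$ occur as $\|p_\alpha-p_\beta\|$ with $\alpha\ne\beta$. They cannot both lie in $[0.98,1.02]$, a contradiction.
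\end{proof}

For real scalars, the results above do not determine the exact set-theoretic strength of the statement at $\omega_1$, nor all the weights at which it fails in ZFC.

\medskip
\noindent\underline{Questions.}
\begin{enumerate}
\item Does $\mathfrak b=\omega_1$ imply that some nonseparable $C(K)$ has no uncountable equilateral set?
\item Is there, in ZFC, a compact $K$ of weight $\omega_2$ such that $C(K)$ has no equilateral set of size $\omega_2$?
\end{enumerate}

\begin{thebibliography}{CKV}
\bibitem[ARS]{ARS} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.
\bibitem[CKV]{CKV} M. C\'uth, O. Kurka and B. Vejnar, \emph{Large separated sets of unit vectors in Banach spaces of continuous functions}, Colloq. Math. 157 (2019), 173--187; arXiv:1712.00478.
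\bibitem[ET]{ET} P. Erd\H os and A. Tarski, \emph{On families of mutually exclusive sets}, Ann. of Math. 44 (1943), 315--329.
\bibitem[F]{F} I. Farah, \emph{OCA and towers in $\mathcal P(\mathbb N)/\mathrm{fin}$}, Comment. Math. Univ. Carolin. 37 (1996), 861--866.
\bibitem[GS]{GS} M. Goldstern and S. Shelah, \emph{Many simple cardinal invariants}, Arch. Math. Logic 32 (1993), 203--221.
\bibitem[G]{G} O. Guzm\'an, \emph{The onto mapping of Sierpinski and nonmeager sets}, J. Symb. Log. 82 (2017), 958--965.
\bibitem[J]{J} T. Jech, \emph{Set Theory}, 3rd ed., Springer, 2003.
\bibitem[KK]{KK} T. Kania and T. Kochanek, \emph{Uncountable sets of unit vectors that are separated by more than 1}, Studia Math. 232 (2016), 19--44.
\bibitem[K1]{K1} P. Koszmider, \emph{Uncountable equilateral sets in Banach spaces of the form $C(K)$}, Israel J. Math. 224 (2018), 83--103.
\bibitem[K2]{K2} P. Koszmider, \emph{On Ramsey-type properties of the distance in nonseparable spheres}, arXiv:2308.07668.
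\bibitem[MV]{MV} S. K. Mercourakis and G. Vassiliadis, \emph{Equilateral sets in Banach spaces of the form $C(K)$}, Studia Math. 231 (2015), 241--255; arXiv:1501.06381.
\bibitem[T1]{T1} S. Todorcevic, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.
\bibitem[T2]{T2} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.
\end{thebibliography}

\end{document}
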